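\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}{\hfill$\Box$\endtrivlist}

\newcommand{\eps}{\varepsilon}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\oK}{\overline{K}}

\begin{document}

\title{A Dynamic Stabbing-Max Data Structure with Optimal Query Time\\ and Doubly Logarithmic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $n$ intervals with priorities can be kept in linear space so that a stabbing-max query takes optimal $O(\log n/\log\log n)$ worst-case time, while an insertion or a deletion takes $O(\log\log n)$ expected amortized time. The best earlier update bound was $O(\log^{1/2+\eps}n)$. These bounds are for words of $\Theta(\log n)$ bits. For an arbitrary word size $w$, the query time is $O(1+\log n/\log w)$, which is again optimal, and the update time is $O(\min(\log w,\,1+\log n/\log w))$.

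For $d$-dimensional rectangles with polynomially bounded integer coordinates, we obtain query time $O((\log n/\log\log n)^d)$ and update time $O((\log n/\log\log n)^{d-1}\log\log n)$.
\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ intervals, where each $I\in S$ has a priority $p(I)$. A stabbing-max query specifies a point $q$ and asks for the interval of largest priority among those that contain $q$. We study how fast $S$ can be updated when queries must be answered in optimal time. The model is the word RAM with multiplication and word size $w\geq\log n$. Endpoints and priorities are $w$-bit integers.

{\bf Previous Work.}
Kaplan, Molad, and Tarjan~\cite{KMT03} obtained linear space, $O(\log n)$ time for queries and insertions, and $O(\log n\log\log n)$ time for deletions. Agarwal, Arge, and Yi~\cite{AAY05} reduced the cost of every operation to $O(\log n)$. Thorup~\cite{Th03} gave much faster queries at the price of super-polylogarithmic updates. Nekrich~\cite{N11} achieved linear space and $O(\log n/\log\log n)$ query time, with insertions in $O(\log n)$ and deletions in $O(\log n/\log\log n)$ amortized time. By the marked ancestor bound of Alstrup, Husfeldt, and Rauhe~\cite{AHR98}, update time $w^{O(1)}$ forces query time $\Omega(\log n/\log w)$, even with amortization and randomization. So for $w=\Theta(\log n)$ only the update time can be improved.

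The fastest earlier updates that we know of are due to Chan and Tsakalidis~\cite{CT18}. For polynomially bounded $x$-coordinates, they support vertical ray shooting among horizontal segments with $O(\log n/\log\log n)$ expected query time and $O(\log^{1/2+\eps}n)$ amortized update time, and they obtain similar bounds for stabbing-max queries. The exponent $1/2$ remained even for intervals of the form $[x,\infty)$. This special case includes two-sided range emptiness in the plane, for which Wilkinson~\cite{W14} gave $O(\log^{1/2+\eps}n)$ update time.

{\bf Our Result.}
We reduce the update time to $O(\log\log n)$ and keep linear space and optimal worst-case query time. The table compares the bounds for $w=\Theta(\log n)$. Our bounds in it hold on any machine if the keys are polynomially bounded.
\begin{center}
\begin{tabular}{llll}
 & Query & Insertion & Deletion\\ \hline
\cite{AAY05} & $O(\log n)$ & $O(\log n)$ & $O(\log n)$\\
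\cite{N11} & $O(\log n/\log\log n)$ & $O(\log n)$ & $O(\log n/\log\log n)$\\
\cite{CT18} & $O(\log n/\log\log n)$ & $O(\log^{1/2+\eps}n)$ & $O(\log^{1/2+\eps}n)$\\
Theorem~\ref{thm:main} & $O(\log n/\log\log n)$ & $O(\log\log n)$ & $O(\log\log n)$
\end{tabular}
\end{center}
For general $w$, put
\[
h(n)=1+\frac{\log n}{\log w},\qquad \lambda(n)=\min(\log w,\,h(n)).
\]
Our query time is $O(h(n))$, which is optimal for every word size. Our update time is $O(\lambda(n))$, which is never more than $O(\sqrt{\log n})$. The same bounds follow for two-sided range emptiness. In $d$ dimensions and for polynomially bounded keys, we improve the insertion time of~\cite{N11} by a factor of $\log n/\log\log n$.

The bound $O(\lambda(n))$ is the cost of one predecessor search in a van Emde Boas tree or a fusion tree, whichever is faster. Predecessor search is itself a special case of our problem: represent a key $x$ by the interval $[x,\infty)$ with priority $x$. We do not prove that the update time is optimal. Also, unlike the structure of~\cite{N11}, ours is randomized. Randomness affects only the update time. The answers are always correct and do not depend on the random bits, so the updates may be chosen on the basis of earlier answers.

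{\bf Overview.}
The \emph{ply} of a set of intervals is the largest number of them that share a point. Section~\ref{sec:ply} solves the problem for ply $w^{O(1)}$. Section~\ref{sec:red} reduces the general problem to this case, provided that the prefix maxima of a dynamic planar point set can be covered by pieces of small ply that rarely change.

Maintaining these pieces is the main part of the paper. In section~\ref{sec:upd} we keep the points on $O(\log\log n)$ levels. A point moves towards level $0$ when a random sample shows that few points dominate it. It moves away when too many points are stored in the same place. Section~\ref{sec:cost} shows that, on average, a point crosses each level only $O(1)$ times. The proof classifies the points by their lifetimes, which the algorithm does not know. Section~\ref{sec:multi} treats higher dimensions, and Appendix~A describes the auxiliary structures. We make no attempt to optimize constants.

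Several ingredients come from earlier work. Interval trees underlie~\cite{KMT03,AAY05}. Storing a low-ply family of envelope pieces in an interval tree is an idea from dynamic convex hulls~\cite{C01,BJ02}. Our use of samples follows Clarkson and Shor~\cite{CS89}, and bridges are due to Overmars and van Leeuwen~\cite{OL81}. Levels of doubly exponential size appear in the priority queue of Arge et al.~\cite{ABD02}. The analysis is inspired by the decomposition of lifetimes in off-line data structures~\cite{EO85} and by the paging argument of Sleator and Tarjan~\cite{ST85}.

\section{A Data Structure for Intervals of Small Ply}
\label{sec:ply}
{\bf Tools.}
We assume that $w$ exceeds a suitable constant. Integers of $O(w)$ bits are handled with constant overhead. By appending identifiers, assigned deterministically, we may assume in each structure that all endpoints and all priorities are distinct. An interval to be deleted is given by a pointer. We use the following results.
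\begin{itemize}
\item[(T1)] A \emph{dictionary}~\cite{PT14} stores $m$ integers in linear space. It supports updates and predecessor, successor, rank, and select queries in $O(h(m))$ deterministic time. This is $O(1)$ if $m=w^{O(1)}$.
\item[(T2)] A hash table~\cite{DKM94} has linear space, $O(1)$ worst-case look-up time, and $O(1)$ expected amortized update time. With such tables, a $y$-fast trie~\cite{W83} uses linear space and supports predecessor queries and updates in $O(\log w)$ expected amortized time.
\item[(T3)] In $O(m)$ time, $m$ distinct integers can be split into sets $X_1,X_2,\ldots$ of size at most $\sqrt m$, so that all elements of $X_i$ are smaller than all elements of $X_{i+1}$~\cite{HT02}.
\item[(T4)] A list that receives at most $m$ insertions can be given increasing integer labels of magnitude $O(m)$, with $O(\log^2m)$ amortized time and label changes per insertion~\cite{IKR81}.
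\item[(T5)] A priority search tree~\cite{M85} stores $m$ points in linear space. It supports updates in $O(\log m)$ time and reports the $k$ points in a quadrant in $O(\log m+k)$ time.
\end{itemize}

{\bf Slabs.}
A \emph{slab partition with parameter $m$} divides the line into slabs. Each slab contains at most $m$ endpoints and, unless it is the only slab, at least $m/8$. We split and fuse slabs like the leaves of a B-tree, so that a newly formed slab is $\Omega(m)$ updates away from both limits. Then $O(1/m)$ slabs are created per update, in the amortized sense.

When slabs are restructured, we delete and re-insert the $O(m)$ intervals that have an endpoint in them. This multiplies the number of updates by a constant. The slab boundaries are kept in a dictionary. When $m\geq w$ we also keep them in a $y$-fast trie, so that the slab of a point can be found in $O(\lambda(n))$ time during an update.

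The following lemma is proved in Appendix~A.
\begin{lemma}\label{lem:small}
A set of $w^{O(1)}$ intervals can be stored in linear space so that stabbing-max queries take $O(1)$ time and updates take $O(1)$ amortized time.
\end{lemma}

{\bf Base Tree.}
If the ply is small, every node of an interval tree can be implemented by Lemma~\ref{lem:small}.
\begin{lemma}\label{lem:ply}
Let $c$ be a constant and let $N$ be known in advance. Suppose that an initially empty set of intervals undergoes at most $N$ updates and always has ply at most $w^c$. The updates can be processed in $O(N\lambda(N))$ expected time and $O(N)$ space, so that a stabbing-max query takes $O(h(N))$ worst-case time.
\end{lemma}
\begin{proof}
Use a slab partition with parameter $m=w^{c+2}$. At most $O(1+N/m)$ slabs are ever created, and we label them from left to right by (T4). The base tree is a fixed complete tree on the range of labels. Its degree is the power of two in $[w,2w)$, so its height is $O(h(N))$.

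An interval with both endpoints in one slab is stored with that slab. Any other interval is stored at the lowest common ancestor of the labels of its two slabs. This node is found in $O(1)$ time from the most significant bit in which the labels differ. An interval stored at a node contains the right end of the last slab below one of the children. Hence a node stores at most $2w^{c+1}$ intervals, and Lemma~\ref{lem:small} applies to all nodes and slabs. A query examines the slab of $q$ and the ancestors of its label.

When a label changes, we remove and re-insert the intervals that have exactly one endpoint in that slab. There are at most $2w^c$ of them. Each new slab causes $O(\log^2N)=O(w^2)$ amortized label changes, so this takes $O(N)$ time in total.
\end{proof}

\section{Reduction to Prefix Maxima}
\label{sec:red}
{\bf Posts.}
Let $W=\Theta(w)$. The dyadic subintervals of $[0,2^W)$ form a complete binary tree, and we call them \emph{nodes}. Consider a dynamic set of points in $[0,2^W)^2$. A point is \emph{live} from its insertion until its deletion. Let $\Top(q)$ be the live point $f$ with the largest $y(f)$ among those with $x(f)\leq q$. A \emph{post} is a pair $(f,v)$ of a live point and a node. The next proposition is proved in sections~\ref{sec:upd} and~\ref{sec:cost}.

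\begin{proposition}\label{prop:core}
Let $N<2^W$ be known in advance. An initially empty point set undergoes at most $N$ updates, which are given on-line and do not depend on the random bits. All coordinates are positive multiples of $4$, and no two inserted points share an $x$- or a $y$-coordinate. There is an algorithm that maintains a collection of posts such that, after every completed update:
\begin{itemize}
\item[(a)] for each $q\in[0,2^W)$ such that $\Top(q)$ exists, there is a post $(\Top(q),v)$ with $q\in v$;
\item[(b)] each node occurs in $W^{O(1)}$ posts.
\end{itemize}
With probability at least $1/2$, the algorithm completes all updates in $O(N\lambda(N))$ steps and creates $O(N)$ posts in total. An operation on a hash table counts as one step.
\end{proposition}

{\bf Representatives.}
We keep a slab partition of $S$ with parameter $w^3$. Each slab stores all intervals that have an endpoint in it, using Lemma~\ref{lem:small}.

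Let $I=[l,r]$ have its endpoints in different slabs, and let $D(I)$ be the smallest dyadic interval that contains $I$. Then $l$ lies in the left half of $D(I)$ and $r$ lies in the right half. Two such intervals belong to the same \emph{left family} if they have the same $D(I)$ and their left endpoints lie in the same slab. The member of largest priority is the \emph{left representative} of the family. Right families and right representatives are defined symmetrically.

For a fixed slab, the intervals $D(I)$ of its left families all contain the right end of the slab. So the slab has $O(w)$ left families, and there are $O(n/w^2)$ representatives in total. We maintain the families with dictionaries in $O(1)$ time per operation. An update of $S$ causes $O(1)$ amortized insertions and deletions of representatives.

Suppose that the answer $I$ to a query $q$ has no endpoint in the slab of $q$. By symmetry, assume that $q$ lies in the left half of $D(I)$. Every member of the left family of $I$ starts in a slab to the left of $q$ and ends in the right half of $D(I)$. Thus every member contains $q$, and $I$ is the left representative. We now describe a structure for the left representatives. A mirrored copy handles the right ones.

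{\bf From Representatives to Pieces.}
Let $I=[l,r]$ be a left representative, and let $\delta$ be the depth of $D(I)$. We map $I$ to the point $f_I$ with
\[
x(f_I)=\langle\delta,\,l,\,i,\,00\rangle,\qquad y(f_I)=\langle\delta,\,\min D(I),\,p(I),\,i,\,00\rangle .
\]
The brackets denote concatenation of bit fields of fixed width, and $i\geq1$ is the serial number of the insertion of $f_I$. Put $\pi_\delta(q)=\langle\delta,q,1\ldots1\rangle$. We apply Proposition~\ref{prop:core} to these points. Each post $(f_I,v)$ defines the \emph{piece} $\{q\in I:\pi_\delta(q)\in v\}$, with priority $p(I)$. A piece is a subinterval of $I$ and is computed in $O(1)$ time. There are $O(w)$ depths, and each $\pi_\delta(q)$ lies in $W+1$ nodes. By (b), the pieces have ply $w^{O(1)}$.

Let $I$ be the answer to $q$ as above. We claim that $f_I=\Top(\pi_\delta(q))$. Clearly $x(f_I)\leq\pi_\delta(q)$. Consider another left representative $J$ with $x(f_J)\leq\pi_\delta(q)$. There are three possibilities: $D(J)$ has depth less than $\delta$; it has depth $\delta$ and lies to the left of $D(I)$; or $D(J)=D(I)$. In the first two cases $y(f_J)<y(f_I)$ by construction. In the third case $J$ contains $q$, so $p(J)<p(I)$, and again $y(f_J)<y(f_I)$. This proves the claim. By (a), some piece of $I$ contains $q$.

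We store the non-empty pieces in the structure of Lemma~\ref{lem:ply}. After each update of the point set we pass on the net changes, deletions first, so that the ply stays small throughout. A query asks the slab of $q$ and the two structures for pieces, and returns the best of the three results. Every piece is contained in an interval of $S$ of the same priority, so the result is correct. The query takes $O(h(n))$ time.

{\bf Phases.}
A phase starts with fresh structures for Proposition~\ref{prop:core} and Lemma~\ref{lem:ply}. It inserts the $R$ current left representatives and then handles the next $\lfloor R/2\rfloor+1$ insertions and deletions of left representatives. Thus $N=R+\lfloor R/2\rfloor+1$.

If the bound of Proposition~\ref{prop:core} on steps or on posts is exceeded, we discard both structures and replay the phase from its beginning with new random bits. The sequence of representatives does not depend on the random bits, so the expected number of attempts is at most $2$. Hence a phase takes $O(N\lambda(N))$ expected time. This is $O(\lambda(n))$ per change of a representative.

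An attempt uses $O(N\lambda(N))$ space, because its number of steps is bounded. At least $R/2-1$ representatives exist throughout the phase, so $N=O(1+n/w^2)$ and the space is $O(n)$. We obtain our main result.

\begin{theorem}\label{thm:main}
A set of $n$ intervals can be maintained in $O(n)$ space so that stabbing-max queries take $O(1+\log n/\log w)$ worst-case time, and insertions and deletions take $O(\min(\log w,\,1+\log n/\log w))$ expected amortized time. For $w=\Theta(\log n)$, the query time is $O(\log n/\log\log n)$ and the update time is $O(\log\log n)$.
\end{theorem}

\section{Updates in the Data Structure of Proposition~\ref{prop:core}}
\label{sec:upd}
We say that $e$ is \emph{higher} than $f$ if $y(e)>y(f)$, and that $e$ \emph{dominates} $f$ if in addition $x(e)<x(f)$. No live point dominates $\Top(q)$. A \emph{quadrant} is a set
\[
Q(a,b)=\{(x,y):x<a,\ y>b\},\qquad a,b\in[0,2^W).
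\]
A quadrant that contains $f$ contains everything that dominates $f$.

We use one tree of nodes for each axis and speak of $x$-nodes and $y$-nodes. A node \emph{contains} a point if it contains the corresponding coordinate. The reflection $(x,y)\mapsto(2^W-1-y,\,2^W-1-x)$ preserves dominance, maps quadrants to quadrants, and exchanges the two trees. The word ``symmetric'' below refers to this reflection. Data attached to nodes are kept in hash tables and are created when first needed.

{\bf Guards.}
Let $K_0=2^{\lceil100\log W\rceil}$, and let $K_{j+1}$ be the largest power of two that does not exceed $K_j^{5/4}$. Let $L$ be the first index with $K_L>N$. Then $L=O(1+\log h(N))=O(\lambda(N))$ and $L\leq W$. If $L=0$, we post every point at the root and are done. So assume that $N\geq K_0$. Put
\[
\oK_j=5WK_j,\qquad s_j=4W\oK_j .
\]

Each inserted point $f$ receives an independent random \emph{rank} in $\{-1,0,\ldots,L-1\}$. The rank is at least $j$ with probability $1/K_j$, for $0\leq j<L$. While $f$ is live, its \emph{guard} $(x(f)+1,y(f)-1)$ is a \emph{$j$-guard} for every $j$ from $0$ to the rank of $f$. The two sentinels $(0,0)$ and $(2^W-1,2^W-1)$ are $j$-guards for every $j\leq L$. From now on the word ``point'' refers to input points only. No two points or guards share an $x$- or a $y$-coordinate.

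A live point is \emph{$j$-free} if no $j$-guard dominates it. Every $j$-free point is $(j+1)$-free. The sentinels dominate no point, and the guard of $e$ dominates a point only if $e$ does. Therefore $\Top(q)$ is always $0$-free.

The $j$-guards that are not dominated by other $j$-guards form the \emph{$j$-staircase}. It increases in both coordinates, and it begins and ends with the sentinels. A \emph{corner} is a pair $(e,e')$ of consecutive guards of the staircase. Its quadrant is $Q(x(e'),y(e))$. This quadrant contains no $j$-guard, because $e$ is the highest $j$-guard to the left of $e'$.

{\bf Levels and Stores.}
Every live point has a \emph{level} in $\{0,\ldots,L\}$. The level is $0$ at insertion and changes by one at a time. Our aim is that every $j$-free point has level at most $j$. A point is \emph{new} until its level decreases for the first time, and \emph{settled} afterwards.

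The \emph{anchor} of a new point $f$ of level $j$ is the smallest $x$-node that contains both $f$ and a $j$-guard higher than $f$. It exists because of the upper sentinel, and it is not a leaf. Let $F_j(v)$ be the set of new points of level $j$ with anchor $v$.

The settled points are partitioned into \emph{groups}. All points of a group have the same level. A group has a fixed rectangle $v\times z$ that contains its points, where the \emph{sides} $v$ and $z$ are an $x$-node and a $y$-node. The operations below will guarantee the following property.
\begin{itemize}
\item[(G)] When a group is created at level $i$, its rectangle lies in a quadrant that contains no $i$-guard. Afterwards the group gains no points, and its level never decreases.
\end{itemize}
Empty groups are discarded. For a node $v$ of either tree, let $C_j(v)$ be the union of the groups of level $j$ that have $v$ as a side. For each level, a priority search tree holds the lower right vertices of the rectangles of its groups.

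The sets $F_j(v)$ and $C_j(v)$ are the \emph{stores} of level $j$. A new point lies in one store and a settled point lies in two. A store of level $j$ is \emph{full} if it has at least $s_j$ points. This never happens for $j=L$. We keep a list of the full stores. Each store is implemented by the next lemma, which is proved in Appendix~A.

\begin{lemma}\label{lem:store}
For a given $s$, a point set can be maintained with $O(1)$ amortized update time so that, whenever it has at most $s$ points, the $k$ points in a quadrant can be reported in $O(s^{3/4}+k)$ time.
\end{lemma}

{\bf Bridges and Marks.}
Fix $j<L$ and an internal $x$-node $u$. Let $e$ be the highest $j$-guard in the left child of $u$. Let $e'$ be the leftmost $j$-guard in the right child that is higher than $e$. If both exist, $(e,e')$ is the \emph{bridge} of $u$ at level $j$. The bridge depends only on the $j$-guards in $u$. Every corner is the bridge of the smallest $x$-node that contains its two guards. Bridges of $y$-nodes are defined symmetrically.

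For each $j<L$, every node of either tree is \emph{marked} or \emph{unmarked} at level $j$. Initially no node is marked. A node is \emph{pending} at level $j$ if it is marked and its bridge is a corner of the $j$-staircase. Appendix~A shows that each of the following takes $O(W)$ time at a given level: inserting or deleting a guard, marking a node together with all its ancestors, unmarking a node, and finding a pending node and its bridge. Whether a pending node exists can be tested in $O(1)$ time.

Finally, a list $A_j(v)$ records the $j$-guards that were inserted into the node $v$ since $C_j(v)$ was last flushed, as defined next.

{\bf Flushes and Pulls.}
Points change their level through three operations, defined for $j<L$.

A \emph{flush of $C_j(v)$} raises all groups of $C_j(v)$ to level $j+1$ and keeps their rectangles. At level $j$, in the tree of $v$, it marks $v$, the ancestors of $v$, and every node that contains a guard from $A_j(v)$. Then it empties $A_j(v)$.

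A \emph{flush of $F_j(v)$} raises all points of $F_j(v)$ to level $j+1$, and marks $v$ and its ancestors at level $j$. The new anchor of each raised point is $v$ or an ancestor of $v$. To find it, we take the highest $(j+1)$-guard in each of these nodes and put their $y$-coordinates into a dictionary. One successor query then gives the anchor of a point. The time is $O(W)$ plus $O(1)$ per point.

A \emph{pull at level $j$} takes a node $u$ that is pending at level $j$ and unmarks it. Let $Q=Q(a,b)$ be the quadrant of its bridge. The pull lowers all points of level $j+1$ in $Q$ to level $j$. These points are found as follows.
\begin{itemize}
\item If such a point $f$ is new, its anchor contains a $(j+1)$-guard $g$ higher than $f$. Since $g\notin Q$, we have $x(f)<a\leq x(g)$. So the anchor contains $a$.
\item If $f$ is settled and its group has rectangle $v\times z$, then $a\in v$, or $b\in z$, or $v\times z\subseteq Q$.
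\end{itemize}
It is therefore enough to query $3(W+1)$ stores of level $j+1$ and the priority search tree of that level. Every group reported by the priority search tree becomes empty.

The lowered points are put into newly created groups. Each of the ranges $[0,a)$ and $(b,2^W)$ is a disjoint union of at most $W$ nodes. This partitions $Q$ into at most $W^2$ rectangles, and the lowered points in one rectangle form one group. The rectangle of $f$ is determined in $O(1)$ time by the most significant bits in which $x(f)$ differs from $a$ and $y(f)$ differs from $b$. Property (G) clearly holds.

{\bf Update Procedure.}
Suppose that a point $f$ of rank $\rho$, with guard $g$, is inserted or deleted. Steps 1 and 2 are void if $\rho=-1$.
\begin{enumerate}
\item For $j=0,\ldots,\rho$ in this order, flush $F_j(v)$ for all $x$-nodes $v$ that contain $g$. In the case of an insertion, also flush $C_j(v)$ for $j=0,\ldots,\rho-1$ in this order and for all nodes $v$ of both trees that contain $g$. We call these flushes \emph{forced}.
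\item For $0\leq j\leq\rho$, insert or delete $g$ as a $j$-guard, and mark at level $j$ all nodes $v$ of both trees that contain $g$. In the case of an insertion, add $g$ to $A_j(v)$ for these nodes.
\item Insert $f$ as a new point of level $0$, or remove $f$ from its stores and its group. The anchor of an inserted point is found in $O(\lambda(N))$ time; see Appendix~A.
\item Repeat the following until neither case applies. If some store is full, flush it. Otherwise, if some level has a pending node, perform a pull at the largest such level.
\end{enumerate}
After step 1, no anchor of a point of level at most $\rho$ contains $g$. Hence step 2 changes no anchor.

\begin{lemma}\label{lem:free}
At any moment of step 4 when no node is pending at level $j$, every $j$-free point has level at most $j$.
\end{lemma}
\begin{proof}
We use downward induction on $j$. The case $j=L$ is trivial. Let $j<L$. When a pull at level $j$ is performed, no node is pending at level $j+1$, and all live points in its quadrant are $(j+1)$-free. By induction they have level at most $j+1$. So after the pull they all have level at most $j$.

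Now suppose that no node is pending at level $j$, but some $j$-free point $f$ has level greater than $j$. Consider the last flush that raised $f$ from level $j$ to level $j+1$, and let $v$ be its node. We assume that $v$ is an $x$-node; the other case is symmetric. We will find a current corner whose quadrant contains $f$, and whose $x$-node $u$ was marked at level $j$ by this flush or later.

This gives a contradiction. Indeed, $u$ is not pending, so it was unmarked by a pull after the flush and has not been marked since. By step 2, the $j$-guards in $u$ have not changed since that pull. So the pull used the current bridge of $u$, and it left $f$ at level at most $j$. This contradicts the choice of the flush.

Let $v^*=v$ if $f$ was settled at the time of the flush. Otherwise let $v^*$ be the child of $v$ that contains $f$. Let $g$ be the leftmost current $j$-guard that is higher than $f$. It lies on the staircase. It lies to the right of $f$, because $f$ is $j$-free.

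\emph{Case 1: $v^*$ does not contain $g$.} Take the corner $(e,e')$ with $x(e)\leq\max v^*<x(e')$. The guard $e$ is to the left of $g$, so it is lower than $f$. Hence the quadrant of the corner contains $f$. The node $u$ of the corner contains both $\max v^*$ and $\max v^*+1$. So it is a proper ancestor of $v^*$, and the flush marked it.

\emph{Case 2: $v^*$ contains $g$.} Take the corner $(e,g)$. Again $e$ is lower than $f$, so the quadrant contains $f$. The node $u$ of the corner contains $g$. If $g$ was inserted after the flush, then step 2 marked $u$.

Otherwise $g$ was present at the flush. Then $f$ was not new, since the anchor $v$ is minimal. So $f$ belonged to a group with side $v$, created at some level $i\leq j$. Every quadrant that contains the rectangle of this group contains $g$. By (G), $g$ was inserted after the group was created. After step 1 of that insertion, the group had level at least $j$. Its level never decreases, so it stayed in $C_j(v)$ from then until our flush. Thus $C_j(v)$ was not flushed in between, $g$ was still in $A_j(v)$, and our flush marked $u$.
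\end{proof}

{\bf Maintaining the Posts.}
By Lemma~\ref{lem:free}, $\Top(q)$ has level $0$ after every completed update. So only points of level $0$ are posted. A new point is posted at its anchor. A settled point is posted at the $x$-side of its group.

We also post the highest point of each group of level $0$ at one more node. A dictionary for each group maintains this point. To choose the node, we keep the groups of level $0$ in a heap-ordered copy of the $x$-tree. A group with rectangle $v\times z$ has \emph{position} $\max v$ and \emph{key} $\max z$. Let $M=(W+1)s_0$. An internal node holds the $M$ groups of largest key among those whose position it contains and that are not held by its ancestors, or all of them if there are fewer. Leaves hold the remaining groups. The highest point of a group is posted at the parent of the node that holds the group, or at the root if the root holds it.

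When a group is added, at most one group per depth moves down. When a group is removed, at most one group per depth moves up. So either event changes $O(W)$ of these posts. The removal of a point from a group changes $O(1)$ further posts.

We check (a) and (b) after a completed update, when no store is full. At that time, fewer than $M$ groups of level $0$ have an $x$-side that contains any given value, and the same is true for $y$-sides. In particular, a leaf holds fewer than $M$ groups. So a node occurs in at most $2s_0+3M=W^{O(1)}$ posts, which is (b).

For (a), let $f=\Top(q)$. If $f$ is new, its anchor contains a guard $g$ higher than $f$. This guard is the upper sentinel, or it belongs to a live point higher than $f$. In both cases $x(g)\geq q$, so the anchor contains $q$.

Let $f$ be settled, in a group with rectangle $v\times z$. If $q\in v$, we are done. Otherwise $q>\max v$, and so $f$ is the highest point of its group. We are also done if the root holds the group. In the remaining case $f$ is posted at a node $u$ that contains $\max v$ and holds $M$ groups with keys at least $\max z$. The $y$-side of one of these groups does not contain $\max z$. The points of that group are higher than $f$, and their $x$-coordinates are at most $\max u$. Hence $\max v<q<\max u$, and $q\in u$. This proves (a).

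\section{Amortized Cost of Updates}
\label{sec:cost}
It remains to bound the work. The main task is to show that points do not move back and forth between two levels too often.

{\bf Classes and Episodes.}
Let \emph{time $t$} refer to the point set after the $t$-th update. The times at which a point $f$ is live form a range of integers in $[1,N]$. Let $\tau(f)$ be the unique time in this range that is divisible by the largest power of two. Points with the same value of $\tau$ form a \emph{class}, and we call them \emph{classmates}. Classes are used only in the analysis.

If $\tau(f)$ is an odd multiple of $2^k$, then $f$ is live only at times strictly between $\tau(f)-2^k$ and $\tau(f)+2^k$. For a fixed $k$ these ranges are disjoint. Since $k<W$, the points that are live at any one time belong to at most $W$ classes.

Fix an integer $K\geq1$. An \emph{episode} of a point $f$ is a triple $(q,t_0,t_1)$, with $q\geq x(f)$ and $t_0\leq t_1$, such that $f$ is live at both times and the region
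\[
Z=\{(x,y):x\leq q,\ y\geq y(f)\}
\]
contains at most $K$ live points at time $t_0$ and at least $2K$ live classmates of $f$ at time $t_1$.

\begin{lemma}\label{lem:epi}
Consider a family of episodes in which the episodes of each point have disjoint time ranges $(t_0,t_1]$. The family has at most $4N$ members.
\end{lemma}
\begin{proof}
During an episode of $f$, at least $K$ classmates of $f$ are inserted into $Z$. Call the first $K$ of them the \emph{witnesses} of the episode. Every classmate of $f$ is live at time $\tau(f)$, so $t_0<\tau(f)$. A witness $e$ is a \emph{right} witness if $x(e)>x(f)$, and a \emph{left} witness otherwise.

When a right witness $e$ is inserted, $f$ is live and $Z$ contains at most $2K$ live points of their class. We have $x(f)<x(e)\leq q$. So at that time $f$ is among the $2K$ highest live points of the class with $x$-coordinate at most $x(e)$. Also, $e$ is a witness of at most one episode of $f$. Thus each point is a right witness of at most $2K$ episodes.

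Let $t_0^*$ be the starting time of the last episode of $f$, and let $e$ be a left witness of an earlier episode of $f$. Then $e$ is inserted no later than $t_0^*$ and is live at time $\tau(f)>t_0^*$. So $e$ is live at time $t_0^*$. It dominates $f$, so it lies in the region of the last episode. Hence the earlier episodes of $f$ have at most $K$ left witnesses altogether.

Let $E$ be the number of episodes that are not the last one of their point. Counting their witnesses gives $KE\leq2KN+KN$. Adding at most $N$ last episodes gives the bound.
\end{proof}

{\bf The Random Ranks.}
With probability at least $1/2$, the following two statements hold for all $j<L$.
\begin{itemize}
\item[(R1)] At most $4WN/K_j$ of the inserted points have rank at least $j$.
\item[(R2)] At every time, each quadrant without a $j$-guard contains at most $\oK_j$ live points.
\end{itemize}
By Markov's inequality, (R1) fails with probability at most $L/(4W)\leq1/4$. For (R2), fix $j$, a time, and a quadrant with more than $\oK_j$ live points. For all but at most two of these points, the position of the guard is also in the quadrant. So the quadrant has no $j$-guard with probability at most $(1-1/K_j)^{\oK_j-2}\leq e^{1-5W}$. There are at most $W2^{3W}$ choices, and $W2^{3W}e^{1-5W}<1/4$.

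We assume (R1) and (R2) from now on. The bounds below hold for every finite prefix of the execution, so they also show that step 4 terminates.

\begin{lemma}\label{lem:moves}
For each $j<L$, points move between levels $j$ and $j+1$ a total of $O(N)$ times. There are $O(W^2N/K_j)$ flushes and $O(W^3N/K_j)$ pulls at level $j$.
\end{lemma}
\begin{proof}
Every move from level $j+1$ to level $j$ follows a move of the same point in the opposite direction. So we only count the moves made by flushes. A point leaves level $j$ at most once while it is new. Thus the flushes of the stores $F_j(v)$ make at most $N$ moves.

Suppose that a full store $C_j(v)$ is flushed in step 4 of update $t_1$, where $v$ is an $x$-node. Its points belong to at most $W$ classes. So all but at most $2W\oK_j=s_j/2$ of them have at least $2\oK_j$ higher classmates in the store. Let $f$ be such a point, and let $t_0$ be the update in which its group was created. By (G), the rectangle of the group lies in a quadrant that had no $j$-guard at time $t_0$. This quadrant contains the region $\{x\leq\max v,\ y\geq y(f)\}$. By (R2), $(\max v,t_0,t_1)$ is an episode of $f$ for $K=\oK_j$.

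Thus at least half of the flushed points yield an episode. After the flush, $f$ can return to level $j$ only in a newly created group. So the episodes of $f$ obtained in this way have disjoint time ranges. By Lemma~\ref{lem:epi}, these flushes make at most $8N$ moves. The symmetric argument gives another $8N$ for $y$-nodes.

Forced flushes of the stores $C_j(v)$ occur only when a point of rank at least $j+1$ is inserted. They raise only groups that had level at most $j$ at the start of the update and have a side that contains the new guard. No store was full at that moment. So one insertion causes at most $2(W+1)\sum_{i\leq j}s_i=O(W^3K_j)$ such moves. By (R1), the total is $O(NW^4K_j/K_{j+1})$. This is $O(N)$, since $K_{j+1}/K_j\geq W^{25}/2$.

The flushes of full stores of level $j$ make at most $17N$ moves, so there are at most $17N/s_j$ of them. By (R1), $j$-guards are inserted or deleted $O(WN/K_j)$ times. Each such event causes $O(W)$ forced flushes at level $j$ and $O(W)$ entries in the lists $A_j(v)$. This gives the bound on flushes.

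Each flush, each list entry, and each change of a guard accounts for $O(W)$ marks. Each pull removes a mark. This gives the bound on pulls.
\end{proof}

{\bf Total Time.}
A move of a point takes $O(1)$ amortized time by Lemma~\ref{lem:store}. This includes the dictionaries of the groups of level $0$, which have at most $\oK_0=W^{O(1)}$ elements by (R2). By Lemma~\ref{lem:moves}, all moves together take $O(NL)$ time.

No store is full when a pull begins. Apart from the moves, a pull at level $j$ therefore spends
\[
O(Ws_{j+1}^{3/4})=O(W^{5/2}K_j^{15/16})
\]
time on queries. It creates at most $W^2$ groups. During its whole life, a group causes $O(L)$ operations on priority search trees and $O(1)$ updates of the heap-ordered tree, which take $O(W^2)$ time in all. We charge this to the pull, and the displayed bound absorbs it. Hence the pulls at level $j$ cost
\[
O\bigl(W^3N/K_j\bigr)\cdot O\bigl(W^{5/2}K_j^{15/16}\bigr)=O\bigl(NW^{11/2}/K_j^{1/16}\bigr)=O(N),
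\]
because $K_j\geq W^{100}$.

The remaining work is $O(W^3)$ for each flush, list entry, and change of a guard, which is again $O(N)$ per level. Each update also spends $O(\lambda(N))$ time to find an anchor and $O(L)$ time to test for pending nodes. Initialization takes $O(W^3)=O(N)$ time. Since $L=O(\lambda(N))$, the total is $O(N\lambda(N))$.

Points enter and leave level $0$ a total of $O(N)$ times. There are $O(W^5N/K_0)$ groups of level $0$, and each causes $O(W)$ changes of posts in the heap-ordered tree. So $O(N)$ posts are created. This completes the proof of Proposition~\ref{prop:core}, and with it the proof of Theorem~\ref{thm:main}.

\section{Multi-Dimensional Stabbing-Max Queries}
\label{sec:multi}
\begin{theorem}\label{thm:multi}
Let $d\geq2$ be a constant. A set of at most $n$ axis-parallel rectangles in $d$ dimensions, with integer coordinates and priorities bounded by $n^{O(1)}$, can be maintained in $O(n(\log n/\log\log n)^{d-1})$ space. Stabbing-max queries take $O((\log n/\log\log n)^d)$ worst-case time. Updates take $O((\log n/\log\log n)^{d-1}\log\log n)$ expected amortized time.
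\end{theorem}
We may take $w=\Theta(\log n)$. As in~\cite{N11}, we first allow additional coordinates from a small range.

{\bf Intervals with Types.}
Let $B=\Theta(w^{1/(32(d-1))})$ be a power of two. A \emph{type} is a box in $[0,B)^{d-1}$, so there are $O(w^{1/16})$ types. Suppose that each interval has a type. A query $(q,\xi)$ asks for the interval of largest priority that contains $q$ and whose type contains $\xi$.

Appendix~A proves Lemma~\ref{lem:small} for these queries too. Lemma~\ref{lem:ply} then follows with the same proof, where the ply is counted without regard to types. In section~\ref{sec:red} we subdivide each family by type, we make the type a part of the field $\delta$, and we let each piece inherit the type of its interval. The ply of the pieces is still $w^{O(1)}$, and there are $O(n/w)$ representatives. The answer to a query has the largest priority among the intervals of its own type that contain $q$, so the proof of correctness is unchanged. Thus Theorem~\ref{thm:main} holds for intervals with types.

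{\bf Proof of Theorem~\ref{thm:multi}.}
On each of the last $d-1$ axes, take a complete $B$-ary tree over the range of coordinates. Its height is $H=O(\log n/\log\log n)$. A range on such an axis is a union of $O(H)$ runs of consecutive siblings. So a rectangle is a union of $O(H^{d-1})$ products of its first projection with $d-1$ runs. We assign each product to the tuple of the parents of its runs. There it is an interval with a type, given by the child indices of the runs.

Every non-empty tuple has a structure for intervals with types, which is found through a hash table. An update changes $O(H^{d-1})$ of these structures, in $O(\log\log n)$ expected amortized time each. A query visits the $O(H^{d-1})$ tuples of ancestors of its coordinates and spends $O(H)$ time in each. The space is $O(nH^{d-1})$.

\section*{Appendix A. Auxiliary Data Structures}
{\bf Proof of Lemma~\ref{lem:small}.}
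We include the types of section~\ref{sec:multi}; the ordinary problem has a single type. Let $k=\lfloor w^{1/4}\rfloor$, and suppose first that there are at most $k$ intervals. We keep one dictionary for the endpoints and one for the priorities. A single word holds a field of $O(\log w)$ bits for each interval, in the order of priority. The field contains the type and the ranks of the two endpoints.

A query locates $q$ among the endpoints and tests all fields in parallel. The most significant field that passes the test gives the rank of the priority of the answer. An update inserts or removes one field by shifting, and adjusts the ranks by parallel comparison and addition. Each of these word operations takes $O(1)$ time~\cite{FW93}.

Now suppose that the lemma holds for capacity $m\geq k$. We extend it to capacity $m\lfloor k^{1/3}\rfloor$. Use a slab partition with parameter $m$, with the boundaries in a dictionary only. It has $O(k^{1/3})$ slabs. Each slab keeps the intervals that have an endpoint in it, in a structure of capacity $m$. For each pair of slabs and each type, a dictionary keeps the priorities of the intervals of that type whose endpoints lie in these two slabs. There are $O(k^{2/3}w^{1/16})$ such dictionaries, which is at most $k$ for large $w$. The interval of largest priority from each of them is stored in one structure of capacity $k$.

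A query asks this structure and the structure of the slab of $q$. If the answer has no endpoint in that slab, then all intervals in its dictionary contain $q$ and have the same type. So the answer is the maximum of its dictionary, and it is found. Each interval is stored $O(1)$ times, and an update takes $O(1)$ amortized time. A constant number of such extensions gives any capacity $w^{O(1)}$.

{\bf Proof of Lemma~\ref{lem:store}.}
Let $b=\lceil s^{3/4}\rceil$. Inserted points are appended to an unsorted buffer. When the buffer has $b$ points, they become a \emph{block}. We apply (T3) to each coordinate and join consecutive sets. This divides the block into $O(b^{1/3})$ columns and $O(b^{1/3})$ rows, each with $O(b^{2/3})$ points. We record their boundaries and make a doubly linked list for each cell of the grid. All this takes $O(b)$ time.

A deletion unlinks the point from its list. When a block has lost half of its points, the others are re-inserted into the buffer, and we charge this to the deletions. So updates take $O(1)$ amortized time.

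A query scans the buffer. In each of the at most $2s/b$ blocks, it scans the one column and the one row that are cut by the sides of the quadrant, and it reports the cells that lie inside the quadrant. Apart from the output, this takes $O(b+(s/b)\,b^{2/3})=O(s^{3/4})$ time.

{\bf Finding Pending Nodes.}
Fix a level $j$ and consider the $x$-tree; the $y$-tree is symmetric. A node $v$ stores its highest $j$-guard $\mu(v)$. We keep these values also for $j=L$. Given them, the bridge of a node is found by one descent in its right child.

Let $P(v)$ be the set of marked nodes $u\subseteq v$ that have a bridge $(e,e')$ such that no $j$-guard in $v$ dominates $e$. Call $y(e)$ the \emph{value} of $u$. A bridge is a corner exactly when its first guard is on the staircase. So the pending nodes are the members of $P(v)$ for the root $v$.

Each node $v$ stores a member $\nu(v)$ of $P(v)$ of largest value, if there is one. Let $v'$ and $v''$ be the left and right children of $v$. Then $P(v)$ consists of:
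\begin{itemize}
\item all members of $P(v')$;
\item the members of $P(v'')$ whose value exceeds $y(\mu(v'))$, or all of them if $v'$ has no guard;
\item $v$ itself, if it is marked and has a bridge.
\end{itemize}
Therefore $\mu(v)$ and $\nu(v)$ are computed in $O(1)$ time from the data of the children. A change of one guard, or of the marks on one path to the root, is handled by recomputing that path in $O(W)$ time.

{\bf Finding the Anchor of an Inserted Point.}
The anchor of $f$ is the smallest $x$-node $v$ that contains $f$ and whose highest $0$-guard $\mu(v)$ is higher than $f$. This condition is monotone along the path from $x(f)$ to the root. A binary search finds the anchor in $O(\log W)$ steps.

For the bound $O(h(N))$, we also keep the $0$-guards in a B-tree of degree $\Theta(W)$, ordered by $x$-coordinate. Each of its nodes has a dictionary of separating keys and a dictionary of the largest $y$-coordinates below its children. It also has a table of size $O(W^2)$. For every position among the children and every rank in the second dictionary, the table gives the nearest child on each side whose largest $y$-coordinate has a greater rank. A change of a guard rebuilds $O(h(N))$ nodes in $O(W^3)$ time.

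We descend to the position of $x(f)$, ascend until a table shows a higher guard to the right, and descend to the nearest such guard. We do the same on the left. Each visited node takes $O(1)$ time. The anchor is the smallest $x$-node that contains $f$ and one of the at most two guards found. Using the faster of the two methods gives $O(\lambda(N))$ time.

\end{document}
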